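\documentclass{amsart}
\usepackage{amssymb,mathtools,tikz-cd,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\ot}{\otimes}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rO}{\mathrm{O}}
\newcommand{\rB}{\mathrm{B}}
\newcommand{\rT}{\mathrm{T}}
\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Alg}{\mathcal{A}\mathrm{lg}}
\newcommand{\Ch}{\mathcal{C}\mathrm{h}}
\newcommand{\add}{\mathrm{add}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
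\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\ac}{{\scriptstyle\text{\rm !`}}}

\title{Brace Additivity for Hopf Cooperads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The deformation complex of an algebra over the cobar construction of a Hopf cooperad $\rC$ carries brace operations, governed by an operad $\Br_\rC$ of Calaque and Willwacher.
Safronov constructed a functor from $\Br_\rC$-algebras to associative algebras in the $\infty$-category of $\Omega\rC$-algebras, proved that it is an equivalence in the Lie and Poisson cases, and left the general case open.
We prove that it is an equivalence for every differential graded Hopf cooperad in characteristic zero that is connected in arity one.
We also prove that it sends the deformation complex to Lurie's center.
The main step is a splitting of the bar construction of a free brace algebra, resembling the one found by Medina-Mardones and Vallette for coexact Batalin--Vilkovisky algebras.
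\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject comes from deformation theory, specifically from \emph{Deligne's conjecture} and the \emph{additivity of operads}.
The Hochschild cochain complex of an associative algebra is an $E_2$-algebra, and this has two explanations.
The first is combinatorial: the complex carries a cup product and braces $f\{g_1,\dots,g_n\}$, whose operad is equivalent to the chains on the little discs \cite{GV95,KS00,MS02}.
The second is universal: the complex is the \emph{center} of the algebra, that is, the universal object acting on it, and is therefore an associative algebra in associative algebras \cite[\S5.3]{HA}.

Both explanations make sense for other types of algebras.
Let $\rC$ be a Hopf cooperad and let $\rO$ be the cobar construction of its positive-arity part.
Examples of such operads govern homotopy associative, Lie and shifted Poisson algebras.
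Since $\rC$-coalgebras can be tensored, Koszul duality gives the $\infty$-category $\Alg_\rO$ of $\rO$-algebras a symmetric monoidal structure.
Building on work of Tamarkin \cite{Tam00}, Calaque and Willwacher \cite{CW15} defined an operad $\Br_\rC$ acting on the deformation complex $\rZ(A)$ of every $\rO$-algebra $A$.
They observed that it resembles a Boardman--Vogt tensor product $E_1\ot\rO$.

Safronov \cite{Saf18} made this observation into a precise question.
He constructed an \emph{additivity functor}, compatible with the forgetful functors to chain complexes:
\begin{equation}\label{eq:main}
\begin{tikzcd}[column sep=small]
\Alg_{\Br_\rC} \arrow[rr,"\add"] \arrow[dr] & & \Alg(\Alg_\rO) \arrow[dl]\\
& \Ch. &
\end{tikzcd}
\end{equation}
He proved that it is an equivalence for Lie algebras and for shifted Poisson algebras.
The second case is the Poisson additivity theorem, on which the definition of derived coisotropic structures rests.
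Whether $\add$ is an equivalence in general is stated as unknown in the introduction of \cite{Saf18}.

We answer this question.
The only hypothesis on $\rC$, given in \S\ref{ss:hopf}, is a connectivity condition which holds whenever $\rC(0)$ and $\rC(1)$ are the ground field.
There are two results at the level of $\infty$-categories:
\begin{enumerate}
\item The functor $\add$ in Diagram~\eqref{eq:main} is an equivalence (Theorem~\ref{t:additivity}).
\item It sends $\rZ(A)$ to the center of $A$ in the sense of Lurie (Theorem~\ref{t:center}).
\end{enumerate}
They have the following concrete counterparts:
\begin{enumerate}
\item[(a1)] The bar construction of the free brace algebra on a complex $V$ is weakly equivalent to the tensor bialgebra $\rT(V)$ (Theorem~\ref{t:koszul}). This gives a formula for the homology of $\Br_\rC$ (Corollary~\ref{c:homology}).
\item[(a2)] Homotopy coherent actions of a brace algebra $R$ on $A$ are classified by derived morphisms of brace algebras $R\to\rZ(A)$ (Corollary~\ref{c:actions}).
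\end{enumerate}

To our knowledge, (1) was previously established only in the cases treated by Safronov.
The homology of $\Br_\rC$ was known for particular cooperads, by separate arguments \cite{KS00,MS02,CW15,DW17}; see also \cite{DK24}.
As far as we know, (2) has so far been only conjectured.
We refer to \cite{Saf18} and to the discussion of \cite[Conjecture~5.4.29]{Far26a}, which includes the comparison of the two structures on Hochschild cochains.
Centers are related to formal automorphism groups in \cite{Far26b}, which we do not use.

\medskip

The idea behind the proof has a parallel in the work of Medina-Mardones and Vallette \cite{MV25}.
They study the operad $\mathrm{cBV}$, in which the Batalin--Vilkovisky operator need not commute with the differential and the commutator becomes a new generator, the \emph{obstruction}.
Its Koszul dual cooperad splits as
\[
\mathrm{cBV}^{\ac}\cong \mathrm{Com}^{\ac}\oplus \mathrm{M}^*\oplus s^{-1}\mathrm{M}^*,
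\]
with the internal differential identifying the last two summands.
The obstructions thus cancel the operations that they obstruct, and the Koszul property reduces to a classical one.

The same mechanism governs braces.
The bar construction $H$ of a brace algebra contains a right ideal $M$ which need not be closed under the differential.
The operations of the underlying $\rO$-algebra are the obstructions to its being closed.
Our main technical result, Theorem~\ref{t:splitting}, says that for the free brace algebra on $V$ these obstructions are freely adjoined:
\begin{equation}\label{eq:splitting}
H\cong \KK\oplus (V\ot H)\oplus M\oplus s^{-1}M .
\end{equation}
Again the last two summands cancel.
What remains is the recursion $H\simeq\KK\oplus V\ot H$, whose solution is $\rT(V)$.
This mechanism resembles that of \cite{MV25}, but our proofs do not depend on the theorems of that paper.

\medskip\noindent\textbf{Outline.}
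Section~\ref{s:algebras} is about individual algebras.
It describes brace algebras through their bar constructions, proves a lifting lemma for their structure, and constructs the deformation complex.
Section~\ref{s:operad} is about the operad.
We prove \eqref{eq:splitting} in \S\ref{ss:free} and draw its homological consequences in \S\ref{ss:koszul}.
The tensor product of $\rO$-algebras is studied in \S\ref{ss:tensor}, and the two main theorems are proved in \S\ref{ss:additivity} and \S\ref{ss:centers}.
Appendix~\ref{s:appendix} applies them to the Hochschild cochains of a unital algebra.

\medskip\noindent\textbf{Outlook.}
We do not treat curved cooperads, which arise as Koszul duals of operads with constants.
Nor do we treat positive characteristic, or unary cooperations that fail our connectivity condition.
It would also be useful to have models of comparable size for $E_n\ot\rO$ with $n\geqslant2$.

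\section{A model for associative algebras in $\rO$-algebras}\label{s:algebras}

We first fix conventions on coalgebras.
We then define brace algebras, isolate the obstruction maps, and show how a brace structure lifts along a map of modules.
The section ends with the main example.

\subsection{Conventions}

Complexes are unbounded chain complexes over a field $\KK$ of characteristic zero.
The Koszul sign rule is in force, $s$ denotes suspension, and our operadic terminology is that of \cite{LV12}.

\subsubsection{Hopf cooperads}\label{ss:hopf}

A \emph{Hopf cooperad} is a cooperad $\rC$ in unital dg commutative algebras, with components $\rC(n)$ for all $n\geqslant0$.
In particular, the partial decompositions $\rC(n+m-1)\to\rC(n)\ot\rC(m)$, including those with $m=0$, are morphisms of unital algebras.
We assume throughout that:
\begin{itemize}
\item[$\diamond$] $\rC(0)=\KK$;
\item[$\diamond$] there is a \emph{weight grading} $\rC(n)=\bigoplus_{w\geqslant0}\rC(n)^{(w)}$, preserved by all the structure maps and by the differential, with $\rC(1)^{(0)}=\KK$.
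\end{itemize}
If $\rC(1)=\KK$, one may place everything in weight zero.
No finiteness is assumed.

Let $\overline\rC$ be the sum of the $\rC(n)^{(w)}$ with $n\geqslant1$ and $n+w\geqslant2$.
Discarding arity zero gives a coaugmented cooperad $\rC_+=\mathrm{I}\oplus\overline\rC$, which is connected for the grading by $n-1+w$.
We set
\[
\rO\coloneqq\Omega\rC_+ .
\]

\begin{example}
The duals of the unital commutative, associative and shifted Poisson operads satisfy these assumptions.
Up to suspension, $\rO$ then governs homotopy Lie, associative and shifted Poisson algebras.
The operads $\mathrm{BV}$ and $\mathrm{cBV}$, with a unit adjoined and with the diagonals described in \cite{MV25}, are graded by the number of occurrences of their unary generators.
Their graded duals are examples with $\rC(1)\neq\KK$.
\end{example}

\subsubsection{Coalgebras}

A \emph{coalgebra} is a complex $X$ with coassociative and counital chain maps
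\[
\delta_n\colon X\to\big(\rC(n)\ot X^{\ot n}\big)^{\Sy_n},\qquad n\geqslant0,
\]
and a cycle $1$ with $\delta_n(1)=1\ot1^{\ot n}$.
We require conilpotency: there exists an exhaustive filtration by subcomplexes $\KK1=F_0\subset F_1\subset\cdots$ such that
\begin{equation}\label{eq:filtration}
\delta_n(F_p)\subset\sum_{w+p_1+\dots+p_n\leqslant p}\rC(n)^{(w)}\ot F_{p_1}\ot\dots\ot F_{p_n}.
\end{equation}
Morphisms preserve $1$ and the $\delta_n$.
Omitting differentials gives the notion of \emph{graded coalgebra}.
We write $\varepsilon\coloneqq\delta_0$ and $\overline X\coloneqq\ker\varepsilon$.
The assignment $X\mapsto\overline X$ identifies coalgebras with conilpotent $\rC_+$-coalgebras, and colimits are computed on the complexes $\overline X$.

The tensor product $X\ot Y$ is a coalgebra: one applies $\delta_n\ot\delta_n$ and multiplies the two factors in $\rC(n)$.
This is a symmetric monoidal structure whose unit $\KK$ is a zero object.
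The units of the algebras $\rC(n)$ make every conilpotent cocommutative coalgebra a coalgebra in our sense, compatibly with tensor products.

\subsubsection{The bar construction}

The cofree graded coalgebra on a graded space $V$ is
\[
\rC(V)\coloneqq\bigoplus_{n\geqslant0}\big(\rC(n)\ot V^{\ot n}\big)^{\Sy_n}=\KK\oplus V\oplus\overline\rC(V).
\]
We denote by $\pr$ its projection onto $V$.
A \emph{coderivation} of a graded coalgebra is a map $d$ of degree $-1$ with $d(1)=0$ and $\delta_nd=d\,\delta_n$, where the right-hand side includes the differential of $\rC$.
We use two standard properties of $\rC(V)$.
\begin{itemize}
\item[(C1)] Morphisms of graded coalgebras $F\colon X\to\rC(V)$ correspond bijectively, by $F\mapsto\pr F$, to maps $X\to V$ of degree $0$ vanishing on $1$. One has $F=\sum_n(\id\ot(\pr F)^{\ot n})\,\delta_n$.
\item[(C2)] Coderivations of $\rC(V)$ correspond bijectively, by $d\mapsto\pr d$, to maps $\rC(V)\to V$ of degree $-1$ vanishing on $1$. One has $d^2=0$ if and only if $\pr d^2=0$. A morphism $F\colon X\to\rC(V)$ commutes with given coderivations if and only if $\pr(dF-Fd)=0$.
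\end{itemize}
A square-zero coderivation of $\rC(A)$ is the same as a differential on $A$ together with an $\rO$-algebra structure.
The resulting coalgebra is the \emph{bar construction} $\rB A$.
It contains $A$ as a subcomplex.

\subsection{Brace algebras}

For an $\rO$-algebra $A$ we write
\[
H\coloneqq\rB A,\qquad M\coloneqq\overline\rC(A)=\ker\varepsilon\cap\ker\pr .
\]

\begin{definition}\label{d:brace}
A \emph{brace algebra} is an $\rO$-algebra $A$ together with a morphism of coalgebras $*\colon H\ot H\to H$ which is associative, has unit $1$, and makes $M$ a right ideal.
A \emph{morphism} of brace algebras is a morphism $f$ of $\rO$-algebras such that $\rB f$ is multiplicative.
\end{definition}

This way of encoding braces is due to Gerstenhaber--Voronov \cite{GV95} in the associative case and to Oudom--Guin \cite{OG08} in the cocommutative case.
The condition on $M$ is the one-sidedness of Loday--Ronco \cite{LR10}.
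We check in \S\ref{ss:free} that the definition agrees with that of \cite{CW15,Saf18}.

The quotient $A=\overline H/M$ is a graded right $H$-module.
Its action is given by the \emph{braces} $a\{v\}\coloneqq\pr(a*v)$.
They determine the product by (C1), since
\begin{equation}\label{eq:product}
\pr(u*v)=\pr(u)\{v\}+\varepsilon(u)\pr(v).
\end{equation}

\subsection{Obstruction maps}

The right ideal $M$ is a subcomplex exactly when the \emph{obstruction map}
\[
m\coloneqq\pr d|_M\colon M\to A
\]
vanishes.
The components of $m$ are the generating operations of the $\rO$-algebra $A$.
Projecting the axioms onto $A$ gives the relations
\begin{align*}
a\{1\}&=a, \qquad\qquad a\{v\}\{v'\}=a\{v*v'\}, \qquad\qquad m(u*v)=m(u)\{v\},\\
d(a\{v\})&=(da)\{v\}+(-1)^{|a|}a\{dv\}-m\big((a*v)_M\big).
\end{align*}
Here $a\in A$, $u\in M$, $v,v'\in H$, and $(-)_M$ is the component in $M$.
By (C1) and (C2), these relations and $\pr d^2=0$ are equivalent to Definition~\ref{d:brace}.

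The following lemma produces new brace algebras from dg modules.

\begin{lemma}\label{l:lifting}
Let $A$ be a brace algebra and $p\colon N\to\overline H$ a morphism of dg right $H$-modules.
Suppose that $N$ contains a graded submodule which $p$ maps isomorphically onto $M$, and identify this submodule with $M$.
Let $\pi\colon N\to A'\coloneqq N/M$ be the projection and $q\colon A'\to A$ the map induced by $p$.
Put $H'\coloneqq\rC(A')$ and $Q\coloneqq\rC(q)$.
\begin{enumerate}
\item There is a unique linear map $\rho\colon\overline{H'}\to N$ with $\pi\rho=\pr$ and $p\rho=Q$.
\item There is a brace algebra structure on $A'$ such that $q$ is a morphism of brace algebras and
\[
a'\{v\}=a'\cdot Q(v),\qquad \pr d'(u)=\pi d\rho(u)
\]
for $a'\in A'$, $v\in H'$ and $u\in\overline{H'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $(\pi,p)\colon N\to A'\times_A\overline H$ is bijective, since both sides are extensions of $A'$ by $M$.
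As $\pr Q=q\pr$, this gives (1).

The formulas in (2), together with \eqref{eq:product}, define a morphism of graded coalgebras $*\colon H'\ot H'\to H'$ by (C1) and a coderivation $d'$ by (C2).
We have
\[
Q(u*v)=Qu*Qv,\qquad Qd'=dQ .
\]
It suffices to check both identities after applying $\pr$.
The first then holds because $q$ is $H$-linear.
The second holds because $q\pi d\rho=\pr p\,d\rho=\pr dQ$ on $\overline{H'}$.

It follows that, for $u\in\overline{H'}$ and $v\in H'$,
\begin{equation}\label{eq:rho}
\rho(u*v)=\rho(u)\cdot Q(v),\qquad \rho(d'u)=d\rho(u).
\end{equation}
Indeed, after applying $\pi$ these are the definitions, and after applying $p$ they are the two identities just proved.

It remains to check the axioms, and again it suffices to do so after applying $\pr$.
The unit laws and the fact that $\overline\rC(A')$ is a right ideal are immediate from \eqref{eq:product}.
Associativity, the Leibniz rule and $(d')^2=0$ are then trivial when the first argument is $1$.
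If the first argument $u$ lies in $\overline{H'}$, we have $\pr=\pi\rho$, and \eqref{eq:rho} gives
\begin{align*}
\rho\big((u*v)*v'\big)&=\rho(u)\cdot(Qv*Qv')=\rho\big(u*(v*v')\big),\\
\rho\big(d'(u*v)\big)&=d\big(\rho(u)\cdot Qv\big)=\rho\big(d'u*v+(-1)^{|u|}u*d'v\big),\\
\rho(d'd'u)&=dd\rho(u)=0. \qedhere
\end{align*}
\end{proof}

\subsection{The deformation complex}

The next construction is the formal neighbourhood of a morphism in a space of maps.
It follows Tamarkin \cite{Tam00}; see also \cite{AJ13}.

\begin{proposition}\label{p:hom}
Let $A$ be an $\rO$-algebra and $\varphi\colon X\to\rB A$ a morphism of coalgebras.
There is an $\rO$-algebra $\rZ_\varphi$ with underlying graded space $\Hom(X,A)$, and a morphism of coalgebras $\ev\colon\rB\rZ_\varphi\ot X\to\rB A$ with
\begin{equation}\label{eq:ev}
\pr\ev(y\ot x)=\pr(y)(x)+\varepsilon(y)\pr\varphi(x).
\end{equation}
For every coalgebra $Y$, the assignment $g\mapsto\ev(g\ot\id)$ is a bijection from morphisms $Y\to\rB\rZ_\varphi$ to morphisms $Y\ot X\to\rB A$ that restrict to $\varphi$ on $1\ot X$.
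\end{proposition}

\begin{proof}
Formula \eqref{eq:ev} defines a morphism of graded coalgebras on $\rC(\Hom(X,A))\ot X$.
The asserted bijection holds for graded coalgebras, since by (C1) both sides are the linear maps $\overline Y\ot X\to A$ of degree $0$.

Define a coderivation $D$ of $\rC(\Hom(X,A))$ by
\begin{equation}\label{eq:D}
(\pr Dy)(x)\coloneqq\pr d\ev(y\ot x)-(-1)^{|y|}\pr\ev(y\ot dx).
\end{equation}
The right-hand side vanishes for $y=1$ because $\varphi$ is a chain map.
Since $\varepsilon D=0$, the left-hand side equals $\pr\ev(Dy\ot x)$.
By (C2), $\ev$ therefore commutes with the coderivations.
Consequently $(\pr D^2y)(x)=\pr d^2\ev(y\ot x)=0$, so $D^2=0$.

Finally, if $g$ is a morphism of graded coalgebras and $F=\ev(g\ot\id)$, then
\[
\pr(dF-Fd)(y\ot x)=\big(\pr(Dg-gd)(y)\big)(x).
\]
So $F$ is a chain map if and only if $g$ is.
\end{proof}

Let $f\colon A\to A'$ be a morphism of $\rO$-algebras and put $\varphi'=\rB f\circ\varphi$.
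The universal property gives a morphism $\rB\rZ_\varphi\to\rB\rZ_{\varphi'}$ with projection $y\mapsto f\circ\pr(y)$.
Hence composition with $f$ is a morphism of $\rO$-algebras $\rZ_\varphi\to\rZ_{\varphi'}$.

\begin{lemma}\label{l:exact}
If $f$ is surjective, or is a quasi-isomorphism, then so is $\rZ_\varphi\to\rZ_{\varphi'}$.
\end{lemma}

\begin{proof}
The first claim is clear.
For the second, put $\tau=\pr\varphi$ and choose a filtration of $X$ as in \eqref{eq:filtration}, with $F_{-1}=0$.
For $z\in\Hom(X,A)$, property (C1) gives
\[
\ev(z\ot x)=\sum_{n\geqslant1}\sum_{i=1}^n\big(\id\ot\tau^{\ot(i-1)}\ot z\ot\tau^{\ot(n-i)}\big)\delta_n(x).
\]
The component of this element in $A$ is $z(x)$.
Its component in $M$ comes from the terms with $n\geqslant2$ or $w\geqslant1$.
Since $\tau(1)=0$, for $x\in F_p$ that component depends only on the restriction of $z$ to $F_{p-1}$.

By \eqref{eq:D}, the complex $\rZ_\varphi$ is therefore the limit of a tower of surjections between complexes $\Hom(F_p,A)$, whose kernels are the complexes $\Hom(F_p/F_{p-1},A)$ with their usual differentials.
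A quasi-isomorphism $f$ induces quasi-isomorphisms on these kernels, hence on each stage, hence on the limits.
\end{proof}

\begin{example}\label{e:center}
The \emph{deformation complex} of $A$ is $\rZ(A)\coloneqq\rZ_{\id_{\rB A}}$.
By Proposition~\ref{p:hom}, there is a unique morphism of coalgebras $*$ on $\rB\rZ(A)$ with
\[
\ev\big((y*y')\ot x\big)=\ev\big(y\ot\ev(y'\ot x)\big).
\]
By uniqueness it is associative and unital, and $\ev$ is a left action on $\rB A$.
Formula \eqref{eq:ev} gives
\[
\pr(y*y')=\pr(y)\circ\ev(y'\ot-)+\varepsilon(y)\pr(y').
\]
So $\rZ(A)$ is a brace algebra, with the usual insertion braces $z\{y\}=z\circ\ev(y\ot-)$.
\end{example}

\section{The operad $\Br_\rC$}\label{s:operad}

We now describe free brace algebras and compare them with free associative algebras in the $\infty$-category of $\rO$-algebras.

\subsection{Conventions}\label{ss:conventions}

The relations of Section~\ref{s:algebras} are multilinear identities in the braces, the components of $m$, and the differential.
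Brace algebras are therefore the algebras over a dg operad $\Br_\rC$, with $\Br_\rC(0)=0$.
We give each generating operation the weight of its label in $\rC$.
The relations are homogeneous, so $\Br_\rC$ is weight graded.

For a dg operad $\mathrm P$, we use Hinich's model structure on $\mathrm P$-algebras \cite{Hin97}, and we write $\Alg_{\mathrm P}$ for the localization at quasi-isomorphisms.
The forgetful functor $\Alg_{\mathrm P}\to\Ch$ is conservative and preserves sifted colimits \cite[\S1.3]{Saf18}.
Its left adjoint is $V\mapsto\mathrm P(V)$.

The bar construction has a left adjoint $\Omega$.
A morphism of coalgebras is a \emph{weak equivalence} if $\Omega$ sends it to a quasi-isomorphism.
We use the following facts from \cite[Chapter~11]{LV12}, \cite{DCH16} and \cite[\S1.3]{Saf18}.
\begin{itemize}
\item[$\diamond$] The functor $\Omega$ sends injections to cofibrations. In particular every $\Omega X$ is cofibrant.
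\item[$\diamond$] The counit $\Omega\rB A\to A$ is a quasi-isomorphism.
\item[$\diamond$] The functors $\Omega$ and $\rB$ induce inverse equivalences between $\Alg_\rO$ and the localization $\cD$ of coalgebras at the weak equivalences.
\end{itemize}

\subsection{Free brace algebras}\label{ss:free}

Fix a complex $V$.
In this subsection and the next, $A\coloneqq\Br_\rC(V)$ and $H\coloneqq\rB A$.

We adjoin formal obstructions to the graded right $H$-module $M$.
Let $s^{-1}M$ consist of symbols $\partial u$ of degree $|u|-1$, linear in $u\in M$.
On $M\oplus s^{-1}M$, keep the given action on $M$ and put
\[
du\coloneqq\partial u,\qquad d(\partial u)\coloneqq0,\qquad (\partial u)\cdot h\coloneqq\partial(u*h)-(-1)^{|u|}u*dh .
\]
The Leibniz rule in $H$ shows that this is a dg right $H$-module.
It is acyclic as a complex.

\begin{theorem}\label{t:splitting}
The map
\[
p\colon N\coloneqq(V\ot H)\oplus M\oplus s^{-1}M\longrightarrow\overline H,
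\qquad
v\ot h\mapsto v*h,\quad u\mapsto u,\quad \partial u\mapsto du,
\]
is an isomorphism of dg right $H$-modules.
\end{theorem}

\begin{proof}
We argue as in Lambek's lemma on initial algebras \cite{Lam68}.
The map $p$ is $H$-linear and commutes with differentials, so Lemma~\ref{l:lifting} applies.
It gives a brace algebra $A'=N/M$ and a morphism $q\colon A'\to A$.
It suffices to prove that $q$ is bijective.

For $v\in V$ we have $\rho\pi(v\ot1)=v\ot1$, as one sees by applying $\pi$ and $p$.
Hence $d'\pi(v\ot1)=\pi(dv\ot1)$, and $v\mapsto\pi(v\ot1)$ is a chain map $V\to A'$.
Since $A$ is free, it extends to a morphism of brace algebras $\sigma\colon A\to A'$.
The composite $q\sigma$ is the identity on $V$, hence on $A$.
Put $S\coloneqq\rB\sigma$, so that $QS=\id_H$.

The space $A'$ is spanned by the elements $\pi(v\ot h)$ and $\pi(\partial u)$.
For those of the first kind,
\[
\sigma q\pi(v\ot h)=\sigma(v\{h\})=\sigma(v)\{Sh\}=\pi(v\ot1)\cdot QSh=\pi(v\ot h).
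\]
For $u\in M$ we have $\pi\rho(Su)=\sigma\pr(u)=0$ and $p\rho(Su)=QSu=u$.
Thus $\rho(Su)$ is the element $u$ of $M\subset N$, and
\[
\sigma q\pi(\partial u)=\sigma\pr(du)=\pr d'(Su)=\pi d\rho(Su)=\pi(\partial u).
\]
Therefore $\sigma q=\id$.
\end{proof}

\begin{remark}
Dividing by $M$ gives an isomorphism of graded spaces
\[
A\cong V\ot\rC(A)\ \oplus\ s^{-1}\overline\rC(A).
\]
Iterating it describes $\Br_\rC$ by rooted trees with two kinds of vertices.
A numbered vertex with $n\geqslant0$ children is labelled by $\rC(n)$, and an unnumbered one by $s^{-1}\overline\rC(n)$.
These are the trees by which the brace operad is defined in \cite{CW15,Saf18}.
Algebras over that operad carry the structure of Definition~\ref{d:brace}, by \cite[\S2]{Saf18}.
The resulting morphism from our operad to theirs sends each tree to itself, so it is an isomorphism.
\end{remark}

\subsection{Koszul property}\label{ss:koszul}

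Let $\rT(V)$ be the tensor algebra, with the cocommutative coproduct for which $V$ is primitive.
It is a monoid in coalgebras and contains $\KK\oplus V$ as a subcoalgebra.
The inclusion $V\subset H$ extends to a morphism of dg algebras
\[
j\colon\rT(V)\to H .
\]
It is also a morphism of coalgebras.
Indeed, the images of the morphisms $(\KK\oplus V)^{\ot n}\to\rT(V)$ cover $\rT(V)$, and their composites with $j$ are the coalgebra morphisms $(\KK\oplus V)^{\ot n}\to H^{\ot n}\to H$.

\begin{theorem}\label{t:koszul}
The morphism $j$ is a weak equivalence.
\end{theorem}

\begin{proof}
Define the \emph{total weight} by counting each factor of $V$ once and adding the weights of all labels from $\rC$.
It is preserved by the differentials, products and cooperations of $\rT(V)$ and $H$, and by $j$.
In total weight $0$ both sides are $\KK$.

Let $r\geqslant1$.
By Theorem~\ref{t:splitting}, multiplication $V\ot H_{r-1}\to H_r$ is injective with acyclic cokernel.
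The component of $j$ in total weight $r$ is the composite
\[
V\ot V^{\ot(r-1)}\xrightarrow{\ \id\ot j\ }V\ot H_{r-1}\longrightarrow H_r .
\]
By induction on $r$, the map $j$ is a quasi-isomorphism.

Now let $X$ be $\rT(V)$ or $H$.
The complex $\Omega X=\rO(\overline X)$ is spanned by trees with vertices labelled by $s^{-1}\overline\rC$ and leaves labelled by $\overline X$.
It is graded by total weight.
Each leaf has positive total weight, and each vertex satisfies $n-1+w\geqslant1$.
So a tree of total weight $r$ has fewer than $r$ vertices.

Apart from the internal differentials of $\rC$ and $X$, every term of the differential adds a vertex.
Filtering by the number of vertices therefore gives a finite filtration in each total weight.
Its graded pieces are Schur functors applied to the complex $\overline X$, and these preserve quasi-isomorphisms in characteristic zero.
Hence $\Omega j$ is a quasi-isomorphism.
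\end{proof}

Let $\mathrm K$ be the dg $\Sy$-module with Schur functor $W\mapsto\Omega\,\mathrm S^c(W)$, where $\mathrm S^c(W)$ is the symmetric coalgebra.

\begin{corollary}\label{c:homology}
There is a quasi-isomorphism of dg $\Sy$-modules $\mathrm K\circ\Lie\to\Br_\rC$.
\end{corollary}

\begin{proof}
Symmetrization is a natural isomorphism of coalgebras $\mathrm S^c(\Lie(V))\cong\rT(V)$.
Compose its cobar construction with the natural quasi-isomorphisms $\Omega\rT(V)\to\Omega\rB A\to A$.
\end{proof}

For the cocommutative cooperad, $\mathrm K(W)\simeq W$, and the homology of $\Br_\rC$ is $\Lie$.
For the coassociative cooperad, $\mathrm K(W)\simeq s\,\mathrm S^{\geqslant1}(s^{-1}W)$, and one finds the underlying $\Sy$-module of a suspension of the Gerstenhaber operad.
Both agree with the known computations.

\subsection{Tensor products}\label{ss:tensor}

\begin{proposition}\label{p:tensor}
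Let $X$ be a coalgebra.
\begin{enumerate}
\item The functor $-\ot X$ preserves weak equivalences. Hence $\cD$ is a symmetric monoidal $\infty$-category and the localization functor is symmetric monoidal.
\item The functor $\cD\to\cD_{X/}$, $Y\mapsto Y\ot X$, has a right adjoint. Its value on $\varphi\colon X\to\rB A$ is $\rB\rZ_\varphi$, and the counit is $\ev$.
\item The tensor product of $\cD$ preserves weakly contractible colimits in each variable.
\end{enumerate}
\end{proposition}

\begin{proof}
Morphisms $X\to\rB A$ correspond to morphisms $\Omega X\to A$.
So $(A,\varphi)\mapsto\rZ_\varphi$ is a functor from $\rO$-algebras under $\Omega X$ to $\rO$-algebras.
It preserves limits and $\kappa$-filtered colimits for $\kappa$ large, since these are computed on graded spaces.
It thus has a left adjoint $L$, which is left Quillen by Lemma~\ref{l:exact}.
Proposition~\ref{p:hom} and the Yoneda lemma give a natural isomorphism
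\[
L\,\Omega Y\cong\Omega(Y\ot X)
\]
of algebras under $\Omega X$.
A left Quillen functor preserves weak equivalences between cofibrant objects.
This proves the first claim of (1), and the second follows from \cite[Proposition~4.1.7.4]{HA}.

Since $\Omega X$ is cofibrant, algebras under $\Omega X$ present the $\infty$-category $(\Alg_\rO)_{\Omega X/}$ \cite[Corollary~7.6.13]{Cis19}.
The Quillen adjunction induces an adjunction of $\infty$-categories \cite{Hin16}, whose left adjoint corresponds to $-\ot X$.
Every algebra is fibrant, and $\Omega\rB\rZ_\varphi$ is a cofibrant replacement of $\rZ_\varphi$.
The derived counit is therefore
\[
\Omega(\rB\rZ_\varphi\ot X)\cong L\,\Omega\rB\rZ_\varphi\to L\rZ_\varphi\to A,
\]
which is adjoint to $\ev$.
This proves (2).

Finally, (3) follows from (2), because $\cD_{X/}\to\cD$ preserves weakly contractible colimits \cite[Proposition~4.4.2.9]{HTT}.
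\end{proof}

The monoidal structure on $\Alg_\rO$ in Diagram~\eqref{eq:main} is the one transported from $\cD$.
From now on we identify these two $\infty$-categories by means of $\rB$.

\begin{lemma}\label{l:free}
The forgetful functor $\Alg(\cD)\to\cD\to\Ch$ is conservative and preserves sifted colimits.
It has a left adjoint whose value on $V$ is $\rT(V)$, with unit induced by the inclusion $\KK\oplus V\to\rT(V)$.
\end{lemma}

\begin{proof}
The first claims follow from Proposition~\ref{p:tensor}(3) and \cite[Lemma~3.2.2.6 and Proposition~3.2.3.1]{HA}.
Put $X\coloneqq\KK\oplus V$.
Since $\Omega X=\rO(V)$, the left adjoint of $\cD\to\Ch$ sends $V$ to $X$.
It remains to show that $\rT(V)$ is the free associative algebra on $X$.

The unit of $\cD$ is initial, so objects of $\cD$ are the same as $E_0$-algebras in $\cD$.
Let $I$ be the category of finite ordinals $n\geqslant0$ and order-preserving injections.
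By \cite[Definition~3.1.3.1 and Proposition~3.1.3.2]{HA}, applied to the map from $E_0$ to the associative operad, it suffices to show that the multiplication maps
\[
X^{\ot n}\to\rT(V),\qquad n\in I,
\]
form an operadic colimit diagram.
This means that they form a colimit diagram which remains one after tensoring with any object \cite[Proposition~3.1.1.16]{HA}.
As $I$ has an initial object, the second condition follows from the first by Proposition~\ref{p:tensor}(3).

As a diagram of complexes,
\[
\overline{X^{\ot n}}=\bigoplus_{i\geqslant1}\ \bigoplus_{I(i,n)}V^{\ot i}.
\]
Its strict colimit is $\overline{\rT(V)}$, and its latching map at $n$ is the inclusion of the summands with $i<n$.
The functor $\Omega$ preserves colimits and sends injections to cofibrations.
So $n\mapsto\Omega(X^{\ot n})$ is a projectively cofibrant diagram on the direct category $I$, with colimit $\Omega\rT(V)$.
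This colimit is therefore also a colimit in $\Alg_\rO$.
\end{proof}

\subsection{Additivity}\label{ss:additivity}

The bar construction of a brace algebra is a monoid in coalgebras, hence an associative algebra in $\cD$.
Quasi-isomorphisms of brace algebras induce equivalences.
The resulting functor is Safronov's additivity functor.

\begin{theorem}\label{t:additivity}
For every Hopf cooperad $\rC$ as in \S\ref{ss:hopf}, the functor
\[
\add\colon\Alg_{\Br_\rC}\longrightarrow\Alg(\Alg_\rO),\qquad A\mapsto(\rB A,*),
\]
is an equivalence of $\infty$-categories.
\end{theorem}

\begin{proof}
Diagram~\eqref{eq:main} commutes by construction.
By \S\ref{ss:conventions} and Lemma~\ref{l:free}, both forgetful functors are conservative, preserve geometric realizations, and have left adjoints.
By \cite[Corollary~4.7.3.16]{HA}, the functor $\add$ is then an equivalence provided that the comparison map between the free objects,
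\[
\rT(V)\longrightarrow\add\big(\Br_\rC(V)\big),
\]
is an equivalence for every $V$.
This is the morphism of associative algebras extending the inclusion $\KK\oplus V\to\rB\,\Br_\rC(V)$, so it is $j$.
It is an equivalence by Theorem~\ref{t:koszul}.
\end{proof}

In particular, every homotopy coherent associative algebra in $\Alg_\rO$ is represented by a strict bialgebra whose coalgebra is cofree and whose product is one-sided.

\subsection{Centers}\label{ss:centers}

Let $X$ be an object of a symmetric monoidal $\infty$-category.
A \emph{center} of $X$ is a final object among associative algebras equipped with a left action on $X$.
A \emph{centralizer} of $\id_X$ is a final object among objects $Y$ equipped with a map from the unit and a map $Y\ot X\to X$ under $X$.
We use the following result \cite[Proposition~5.3.1.8]{HA}: if an associative algebra acts on $X$, and the action map exhibits it as a centralizer of $\id_X$, then it is a center of $X$.

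\begin{theorem}\label{t:center}
For every $\rO$-algebra $A$, the action of Example~\ref{e:center} exhibits $\add(\rZ(A))$ as a center of $A$ in $\Alg_\rO$.
\end{theorem}

\begin{proof}
Put $X\coloneqq\rB A$.
The strict action $\ev$ makes $X$ a left module over $\add(\rZ(A))$ in $\cD$.
Since the unit of $\cD$ is initial, a centralizer of $\id_X$ is the value at $\id_X$ of the right adjoint of $-\ot X\colon\cD\to\cD_{X/}$, together with the counit.
By Proposition~\ref{p:tensor}(2), this is $\rB\rZ(A)$ with the map $\ev$.
The result quoted above applies.
\end{proof}

\begin{corollary}\label{c:actions}
Let $R$ be a brace algebra and $A$ an $\rO$-algebra.
The space of left $\add(R)$-module structures on $A$ in $\Alg_\rO$ is equivalent to the mapping space from $R$ to $\rZ(A)$ in $\Alg_{\Br_\rC}$.
\end{corollary}

\begin{proof}
Algebras acting on $A$ form a right fibration over $\Alg(\Alg_\rO)$ \cite[\S4.7.1]{HA}.
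It is represented by $\add(\rZ(A))$ by Theorem~\ref{t:center}, and $\add$ is fully faithful by Theorem~\ref{t:additivity}.
\end{proof}

\appendix

\section{Hochschild braces model the center of a unital algebra}\label{s:appendix}

Let $\rC$ be the dual of the unital associative operad.
Coalgebras are then conilpotent dg coassociative coalgebras with their usual tensor product.
Let $\cA$ be the $\infty$-category of unital dg algebras and $\cA^{\mathrm{aug}}$ that of augmented ones.

The classical cobar construction $\Omega'$ induces an equivalence $\cD\simeq\cA^{\mathrm{aug}}$ \cite{LH03}.
This equivalence is symmetric monoidal, because the standard symmetric oplax structure $\Omega'(X\ot Y)\to\Omega'X\ot\Omega'Y$ consists of quasi-isomorphisms; see for instance \cite{HL22}.
By Dunn--Lurie additivity \cite[Theorem~5.1.2.2]{HA}, the functor $\add$ thus takes values in augmented $E_2$-algebras.

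If $A$ is a unital dg algebra, then $sA$ is an $\rO$-algebra.
It corresponds to the augmented algebra $\KK\oplus A\cong\KK\times A$.
The brace algebra $\rZ(sA)$ is the suspended Hochschild cochain complex of $A$, with its cup product and the braces of \cite{GV95}.
Let $\mathfrak z(A)$ be the center of $A$ in $\cA$, which exists and is a centralizer of $\id_A$ by \cite[\S5.3.1]{HA}.

\begin{theorem}
There is an equivalence of augmented $E_2$-algebras
\[
\add\big(\rZ(sA)\big)\simeq\KK\times\mathfrak z(A).
\]
In other words, the braces and the universal property define the same nonunital $E_2$-algebra structure on Hochschild cochains.
\end{theorem}

\begin{proof}
By Theorem~\ref{t:center}, the left-hand side is a center of $\KK\times A$ in $\cA^{\mathrm{aug}}$.
The functor $\KK\times-$ is right adjoint to the symmetric monoidal forgetful functor $\cA^{\mathrm{aug}}\to\cA$, so it is lax symmetric monoidal.
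It therefore gives an action of $\KK\times\mathfrak z(A)$ on $\KK\times A$.
It suffices to show that this action exhibits a centralizer of the identity.

Let $R$ be an augmented algebra.
By adjunction, augmented maps $R\to\KK\times\mathfrak z(A)$ are maps $R\to\mathfrak z(A)$ in $\cA$, that is, maps $R\ot A\to A$ under $A$.
Likewise, augmented maps $R\ot(\KK\times A)\to\KK\times A$ under $\KK\times A$ are maps $R\ot(\KK\times A)\to A$ under $\KK\times A$.
The comparison between these two spaces is induced by the square
\[
\begin{tikzcd}
\KK\times A \arrow[r] \arrow[d] & A \arrow[d]\\
R\ot(\KK\times A) \arrow[r] & R\ot A .
\end{tikzcd}
\]
Both horizontal maps are localizations at the central idempotent $(0,1)$.
Localization at a central element agrees with derived localization \cite{BCL18}, so the square is a pushout in $\cA$.
The comparison is therefore an equivalence.
\end{proof}

\end{document}
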